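# The time to extinction of an endemic disease with varying infectivity and waning immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a disease survives in the non-Markovian epidemic model of Forien, Pang, Pardoux and Zotsa-Ngoufack, when immunity wanes completely with exponential tails. For every $R_0>1$, the extinction time $T_N$ is exponential in the population size $N$, even if the deterministic limit oscillates. When the endemic equilibrium is globally stable, $N^{-1}\log T_N$ converges to the value $V$ of a one-individual entropy problem, and $T_N/\mathbb ET_N$ is asymptotically exponential. We prove that global stability always holds near the threshold, and we compute $V$ to leading order there.

## 1. Introduction

### The model

A *profile* is a pair $z=(\lambda,\gamma)$ of càdlàg functions on $[0,\infty)$, the infectivity and the susceptibility. We require $0\le\lambda\le\lambda_*$, $0\le\gamma\le1$, $\gamma$ nondecreasing, and $\lambda\gamma\equiv0$. The *state* of an individual is its current profile, shifted by the time since it was acquired.

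Each individual has a *noise*: a Poisson measure with atoms $(t,u,z)$ and intensity $dt\,du\,\nu(dz)$, where $u\in[0,\lambda_*]$. A *force* is a measurable function $g$ with values in $[0,\lambda_*]$. An individual *driven by $g$* is infected by the atom $(t,u,z)$, and takes the state $z$, if $u$ is at most $g(t)$ times its susceptibility just before $t$.

In the epidemic of [6, 14], $N$ individuals with independent noises are driven by $F^N(t-)$, where $F^N$ is their average infectivity. Let $1-G^N$ be their average susceptibility. The extinction time is
$$T_N=\sup\{t:F^N(t)>0\}.$$

Fix $C_0,c_0>0$. A law on profiles is *admissible* if
$$\mathbb E\big[1-\gamma(a+t)\mid (\lambda,\gamma)|_{[0,a]}\big]\le C_0e^{-c_0t}\qquad(a,t\ge0).\tag{A}$$
We assume that $\nu$ is admissible. This covers SIS, SIRS and SEIRS models with independent bounded, gamma or phase-type periods. It also allows infectivity that depends on the age of infection, and linear or exponential waning.

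In the theorems, the initial states are i.i.d. with an admissible law $\mu$. We assume $\mu$ is *nondegenerate*, meaning $\int\mathbb E_\mu\lambda(t)\,\mathbb E_\mu\gamma(t)\,dt>0$. Otherwise nobody is ever infected.

With expectations under $\nu$, put
$$R=\int_0^\infty\lambda,\qquad R_0=\mathbb ER,\qquad\bar\lambda=\mathbb E\lambda,\qquad\bar\Lambda(a)=\int_a^\infty\bar\lambda,\qquad k=\mathbb E(1-\gamma).$$

### Previous results

For this model, the law of large numbers and the endemic threshold are due to Forien, Pang, Pardoux and Zotsa-Ngoufack [6]. The central limit theorem is due to Zotsa-Ngoufack [14]. Both limit theorems concern bounded time intervals.

Convergence to the endemic equilibrium is conjectured in [6], and a criterion for local stability is given in [8]. Some restriction is necessary, since a fixed immune period can produce periodic solutions [9].

Extinction times are understood rigorously in two main settings.

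- For Markov compartment models such as SIRS, the exponent comes from finite-dimensional Freidlin–Wentzell theory [7]. See Kratz and Pardoux [11] and Britton and Pardoux [4, Theorem 4.2.17].
- For SIS with constant infectivity and a general infectious period, Ball, Britton and Neal [2] found sharp asymptotics of the mean from an explicit stationary law. See also Ball and Clancy [3]. The exponential limit law was proved in the Markov case by Andersson and Djehiche [1]. For general periods it is recorded as a conjecture in [2].

There are also formal asymptotic calculations [10, 15]. The general model has neither a finite-dimensional state nor an explicit stationary law, and I know of no earlier result on its endemic extinction time.

### Results

Let $R_0>1$. If $f$ is a force on $\mathbb R$ with $\inf f>0$, an individual driven by $f$ since time $-\infty$ is well defined (Section 2). Let $\pi_f$ be the law of its state at time $0$.

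We call $f$ an *endemic solution* if this individual has mean infectivity $f(t)$ for all $t$. Let $\mathcal A$ be the set of endemic solutions, with the topology of locally uniform convergence. It contains exactly one constant, the endemic equilibrium $F_*$ [6].

A *history* on $[0,T]$ consists of an initial state together with the times and profiles of the infections. Let $P^g_\mu$ be its law under the force $g$ and the initial law $\mu$. For any law $Q$ on histories, let $F_Q$ and $1-G_Q$ be the mean infectivity and mean susceptibility. With $H$ denoting relative entropy, define
$$V_\delta(f)=\inf H\big(Q\,\big|\,P^{F_Q}_{\pi_f}\big).$$
The infimum runs over all $T$ and all *competitors*: laws $Q$ on $[0,T]$ with initial marginal $\pi_f$, with $\inf F_Q>0$, and with $G_Q(T)<\delta$.

Let $\mathcal M\subset\mathcal A$ be a closed set that meets every nonempty closed shift-invariant subset of $\mathcal A$. One may always take $\mathcal M=\mathcal A$. Put
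$$V_-=\lim_{\delta\downarrow0}\inf_{\mathcal M}V_\delta,\qquad V_+=\lim_{\delta\downarrow0}\sup_{\mathcal M}V_\delta,\qquad V=\lim_{\delta\downarrow0}V_\delta(F_*).$$

**Theorem 1.** *Let $R_0>1$. Then $0<V_-\le V_+<\infty$, and for every $\varepsilon>0$,*
$$\mathbb P\big(e^{N(V_--\varepsilon)}\le T_N\le e^{N(V_++\varepsilon)}\big)\to1 .$$
*The same bounds hold for $\mathbb ET_N$ when $N$ is large. If every endemic solution tends to $F_*$ as $t\to\infty$, one may take $\mathcal M=\{F_*\}$, so that*
$$N^{-1}\log T_N\to V\ \text{ in probability},\qquad N^{-1}\log\mathbb ET_N\to V.$$

**Theorem 2.** *If $\mathcal A=\{F_*\}$, then $T_N/\mathbb ET_N$ converges in law to the exponential distribution of mean one. The hypothesis holds, for every $R_0>1$, in the SIS model with constant infectivity.*

This proves the conjecture recorded in [2] for infectious periods satisfying (A).

For the last theorem, fix a law of $(\lambda^0,\gamma)$ with $\mathbb E\int\lambda^0=1$, and let $\lambda=R_0\lambda^0$. Put
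$$T_g=\int t\,\mathbb E\lambda^0(t)\,dt,\qquad D=\int k,\qquad m_2=\mathbb E\Big(\int\lambda^0\Big)^2 .$$
These are the mean generation time, the mean effective duration of protection, and a measure of superspreading.

**Theorem 3.** *There is $r_0>0$ such that, for $1<R_0<1+r_0$, we have $\mathcal A=\{F_*\}$, and the deterministic limit of $F^N$ converges to $F_*$ from every nondegenerate admissible initial law. Moreover,*
$$V\sim\frac{T_g}{D\,m_2}\,(R_0-1)^2\qquad\text{as }R_0\downarrow1 .$$

Thus, under (A), the conjecture of [6] holds near the threshold.

The threshold in Theorem 1 is sharp. If $R_0<1$, the inequality $\mathbb EF^N\le Ce^{-c_0t}+\bar\lambda*\mathbb EF^N$ gives $\int e^{\theta t}\mathbb EF^N\,dt\le C$ for small $\theta>0$. Summing over all infectious periods gives $\mathbb Ee^{\theta T_N}\le CN$, so $\mathbb ET_N=O(\log N)$.

Two questions remain open. In the oscillatory regime we obtain two-sided bounds but do not identify the exponent. Also, (A) excludes a random limiting susceptibility, which [6] allows.

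The main difficulty is that a nearly endemic population cannot in general be steered to an exactly endemic one, because it remembers its past. Lemma 8 overcomes this by transplanting a path to extinction onto an exact endemic solution at small extra cost.

## 2. Preliminaries

Convolutions are $(\psi*f)(t)=\int_0^\infty\psi(s)f(t-s)\,ds$, where functions on $[0,\infty)$ are extended by zero. Let $\tau(z)=\inf\{t:\gamma(t)\ge1/2\}$. Under an admissible law, $\mathbb P(\tau>t)\le2C_0e^{-c_0t}$. Put $C_*=\lambda_*C_0/c_0$.

**Markov property.** Admissible laws form a convex set, closed in total variation. A *configuration* $x$ is an $N$-tuple of admissible laws. Under $\mathbb P_x$, the initial states are independent with these laws.

Let $\mathcal F_t$ record the infection times and the parts of the profiles that have elapsed by time $t$. The evolution up to $t$ uses only these parts. Hence, given $\mathcal F_t$, the states are independent, and each has the conditional law given the elapsed part of its profile. By (A), these laws form a configuration $X_t$, and the future has law $\mathbb P_{X_t}$. Likewise, driving one individual by a deterministic force preserves admissibility.

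**Entropy.** We use the inequality $\mathbb E_QZ\le H(Q|P)+\log\mathbb E_Pe^Z$. If $0\le Z\le1$ and $\mathbb E_PZ\le p<1$, applying it to $Z\log(1/p)$ gives
$$\mathbb E_QZ\le\frac{H(Q|P)+\log2}{\log(1/p)}.\tag{1}$$

Let $\inf g'>0$, and fix a common initial law. Girsanov's formula reads
$$\frac{dP^g}{dP^{g'}}=\prod_{\text{infections}}\frac g{g'}\;\exp\Big(-\int\gamma\,(g-g')\Big),$$
where $\gamma$ is the current susceptibility. It gives
$$H(P^g|P^{g'})\le\int\Big(g\log\frac g{g'}-g+g'\Big).\tag{2}$$

For $K\ge1$, put $\Phi_K(y)=\big(y^{K+1}-1-(K+1)(y-1)\big)/K\ge0$. The $K$-th power of the Girsanov density is a $P^g$-martingale times $\exp\big(K\int\gamma g'\Phi_K(g/g')\big)$. The entropy inequality therefore yields
$$H(Q|P^{g'})\le\Big(1+\frac1K\Big)H(Q|P^g)+\int g'\,\Phi_K(g/g').\tag{3}$$

**One individual.** Consider an individual with initial state $(\lambda_0,\gamma_0)$, driven by $g$. Let $F$ and $1-G$ be its mean infectivity and mean susceptibility, and let $b=(1-G)g$ be its mean infection rate. Since reinfection is impossible before the infectivity has ended,
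$$F=\mathbb E\lambda_0+\bar\lambda*b,\qquad F/\lambda_*\le G\le\mathbb E(1-\gamma_0)+k*b.\tag{4}$$

With probability at least $e^{-\lambda_*\mathbb E_\nu\tau}$, every atom $(s,u,z)$ before $t$ satisfies $s+\tau(z)\le t$. Hence, as soon as the initial state satisfies $\mathbb P(\tau\le t)\ge1/2$,
$$1-G(t)\ge s_0:=\tfrac14e^{-\lambda_*\mathbb E_\nu\tau}.\tag{5}$$

Two individuals with the same initial state and noise, driven by $g$ and $g'$, differ with probability at most $\int|g-g'|$. So Picard iteration gives, for each initial law, a unique force with $F=g$. We call it the *mean-field solution*.

**Lemma 4 (forgetting).** *Let $c'>0$. There are $a,C>0$ and events $E_t$, depending only on the noise in $[0,t]$, with $\mathbb P(E_t^c)\le Ce^{-at}$ and the following property. On $E_t$, a single atom infects every individual that starts with $\tau\le at$ and is driven by a force $g\ge c'$.*

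*Proof.* Let $W(t)$ be the maximum of $0$, of $W(0)-t$, and of $s+\tau(z)-t$ over the atoms $(s,u,z)$ up to time $t$. Call an atom a *reset* if $u\le c'/2$ and it arrives while $W=0$. A reset infects every individual that started with $\tau\le W(0)$.

Let $\theta=c_0/2$, and observe $W$ along blocks of length $K+1$. Then
$$\mathbb E[e^{\theta W_{n+1}}\mid W_n]\le e^{-\theta}e^{\theta W_n}+C_1,$$
with $C_1$ independent of $K$. If $W_n\le K$, the next block contains a reset with probability at least $p=e^{-\lambda_*(K+1)}c'/2$.

Choose $K$ with $(1-e^{-\theta})e^{\theta K}>2C_1$, and then $M$ with $pM>2C_1$. Treating the cases $W_n>K$ and $W_n\le K$ separately, we see that the mean of $(e^{\theta W_n}+M)\mathbf 1\{\text{no reset so far}\}$ decreases geometrically. Thus the probability of no reset by time $t$ is at most $Ce^{\theta W(0)-c_1t}$, for some $c_1>0$. Take $W(0)=at$ with $a$ small. ∎

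By Lemma 4 and Borel–Cantelli, individuals started fully susceptible at times $-n$ eventually agree at each fixed time. This defines the individual driven since $-\infty$, and $\pi_f$ is admissible.

Say that $g$ is *$\ell$-close to $f$ at time $t$* if $|g(t+s)-f(s)|\le\ell^{-2}$ for $-\ell\le s\le0$. Lemma 4 gives the following.

> **(F)** Let $f\ge c'$, and let $g$ be $\ell$-close to $f$ at time $t$. Consider an individual driven by $g$, whose state at time $t-\ell$ is independent of the later noise and satisfies $\mathbb P(\tau>s)\le C'/s$. Its state at time $t$ has law within $C(c',C')/\ell$ of $\pi_f$ in total variation.

**Law of large numbers.** For a configuration $x$, let $F^x,G^x$ be the mean-field solution started from the average of its $N$ laws. As in [6], give each individual a *copy* with the same initial state and noise, driven by $F^x$. The copies are independent. The expected fraction $d(t)$ of individuals that have differed from their copies by time $t$ satisfies $d(t)\le\lambda_*\int_0^t(d+N^{-1/2})$. Hence, uniformly in $x$,
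$$d(t)\le e^{\lambda_*t}N^{-1/2}.\tag{6}$$

## 3. Endemic solutions and windows of small entropy

The function $\bar\lambda*\bar\lambda$ is continuous and positive on some interval. So $\sum_{n\ge1}2^{-n}(s_0\bar\lambda)^{*2n}$ is bounded below on compact subsets of some half-line $[a_0,\infty)$. For $f\ge0$ we obtain the Harnack inequality
$$f\ge s_0\bar\lambda*f\quad\Longrightarrow\quad f(t)\ge c_\ell\int_{t-a_0-\ell}^{t-a_0}f,\tag{7}$$
with $c_\ell>0$ for every $\ell$.

**Lemma 5 (persistence).** *There is $c>0$ such that every $f\in\mathcal A$ satisfies $f\ge2c$. Every mean-field solution with a nondegenerate admissible initial law satisfies $F(t)\ge2c$ for large $t$.*

*Proof.* Write $F$ for either solution. In the second case, consider only large times, so that (5) holds and the initial terms in (4) are negligible.

Let $Y(t)$ be the mean of $R$ evaluated at the state at time $t$. This is the mean remaining infectivity, and
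$$Y'=R_0b-F=F\,\big(R_0(1-G)-1\big).\tag{8}$$
By (4) and Gronwall's lemma, $\int_t^{t+s}F\le e^{\lambda_*s}Y(t)$.

Suppose $G(t)\ge g_0:=(1-1/R_0)/2$. By (4), $\int_{t-\ell}^tF\ge g_0/2$ for a fixed $\ell$. By (7), $F$ is bounded below on $[t+a_0,t+a_0+1]$. Hence $Y(t)\ge c_2$, for a constant $c_2>0$. Therefore
$$Y<c_2\quad\Longrightarrow\quad Y'\ge F\,(R_0-1)/2.$$

For an endemic solution, $Y(t)<c_2$ would force $Y\to-\infty$ in the past. So $Y\ge c_2$ everywhere. Since $Y\le\bar\Lambda*F+o(1)$, (7) turns a lower bound on $Y$ into a lower bound on $F$.

For a nondegenerate initial law, there is $t_0$ with $\mathbb E_\mu\gamma(t_0)>0$ and $\int_{t_0}^\infty F>0$. Then $1-G$ is bounded below on $[t_0,\infty)$. Using this bound in place of $s_0$ in (7) shows that $F$, and hence $Y$, is positive at all large times. By the last display $Y$ is bounded below, and therefore so is $F$. The same display then gives $Y\ge c_2$ eventually, and we conclude as before. ∎

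From now on $c$ denotes this constant. By (4), $\mathcal A$ is equicontinuous. By (F), it is compact, and $f\mapsto\pi_f$ is continuous in total variation.

A *scheme* on $[0,T]$ consists of an admissible law $\mu$, a force $g$, and an arbitrary joint law $Q$ of an initial state and a noise. We write $F_Q,G_Q$ for the $Q$-means of the individual driven by $g$. The *defect* of the scheme is $\sup|F_Q-g|$.

Let $h(t)$ be the entropy of $Q$ relative to $\mu\otimes\text{Poisson}$, both restricted to the initial state and the atoms up to time $t$. The function $h$ is nondecreasing. We call $h(T)$ the *cost*.

Let $Q^{(s)}$ agree with $Q$ up to time $s$ and have fresh Poisson noise afterwards. By the chain rule and Pinsker's inequality,
$$\|Q-Q^{(s)}\|_{TV}\le\sqrt{h(t)-h(s)}\quad\text{on }[0,t].\tag{9}$$
By (1), if the cost is at most $H$, the state at any time satisfies
$$Q(\tau>s)\le2\,\mathbb E_Q(1-\gamma(s))\le C_H/s.\tag{10}$$

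**Lemma 6 (quiet windows).** *Given $H,\delta,\ell$, there are an integer $L_0$ and $\kappa_0\in(0,\ell^{-2}]$ with the following property. Take a scheme of cost at most $H$ and defect at most $\kappa_0$. Let $t\ge L_0$ be quiet, meaning $h(t)-h(t-L_0)\le\kappa_0$. Suppose $G_Q(n)\ge\delta$ for the integers $n\in[t-L_0,t)$. Then:*

*(a) $g$ is $\ell$-close to an element of $\mathcal A$ at time $t$;*

*(b) $g$ is $\ell$-close to an element of $\mathcal M$ at some time $t_1\in[t-L_0+\ell,\,t-\ell]$.*

*Proof.* Take a sequence of counterexamples with $L_0\to\infty$ and $\kappa_0\to0$, and shift $t$ to $0$. Apply (4) and (5) under $Q^{(-L_0)}$, and use (9) and (10). Locally uniformly on $(-\infty,0]$,
$$g=\bar\lambda*b+o(1),\qquad s_0g\le b\le g,\qquad G_Q\le k*g+o(1).$$

By Arzelà–Ascoli, a subsequence of the forces converges locally uniformly to some $f$. It satisfies $f\ge s_0\bar\lambda*f$, and $k*f\ge\delta$ somewhere in each closed unit interval. By (7), $\inf f>0$.

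By (F), $f$ is the mean infectivity of the individual that it drives. Continue $f$ by the mean-field solution from $\pi_f$, which is nondegenerate by (5). The continuation is continuous and positive, and Lemma 5 shows that it belongs to $\mathcal A$. So (a) holds eventually along the subsequence.

The limit points of $f(\cdot-s)$ as $s\to\infty$ form a nonempty closed invariant subset of $\mathcal A$. This set meets $\mathcal M$, so (b) also holds eventually. This is a contradiction. ∎

**Proof that $V_->0$.** Apply Lemma 6 with $H=1$, $\delta=c/\lambda_*$ and $\ell^{-2}<\min(c,1)$. Suppose a competitor for $V_\delta(f)$ has entropy at most $\kappa_0$.

Drive an individual by $f$ before time $0$ and by $F_Q$ afterwards, and weight its law by the density of the competitor. Viewed from time $-L_0$, this is a scheme of defect zero and cost at most $\kappa_0$. At the first time when $F_Q\le c$, part (a) gives $F_Q>c$. So there is no such time, and $G_Q(T)>c/\lambda_*$, a contradiction. Hence $V_-\ge\kappa_0$.

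**Proof that $V_+<\infty$.** Take $Q=P^\rho_{\pi_f}$ for a small constant force $\rho$. Then
$$R_0s_0\rho\le F_Q(t)\le\lambda_*C_0e^{-c_0t}+R_0\rho .$$
Take $T$ large and then let $\rho\to0$. By (2) and (4), $V_\delta(f)\le C_*$.

## 4. Extinction is not cheaper than $V_-$

For an integer $T$, let
$$A_T=\{G^N(n)\ge\delta\text{ for }n=0,\dots,T-1,\ \ G^N(T)<\delta\}.$$

**Lemma 7.** *Fix $T,\delta,v,\eta>0$. For large $N$, the following holds for every configuration $x$. If $\mathbb P_x(A_T)\ge e^{-Nv}$, there is a scheme on $[0,T]$ with cost at most $v+\eta$, defect at most $\eta$, $G_Q(n)\ge\delta-\eta$ for $n<T$, and $G_Q(T)\le\delta+\eta$.*

*Proof.* Let $\eta_1>0$ be small. Put $q=(v+2)/\eta_1$, $\eta_2=e^{-q}$ and $m=\lceil(\lambda_*T/\eta_2)^2\rceil$.

*Freezing the force.* We use Maurey's sampling argument [12]. In every realization, the average infectivity of $m$ individuals sampled at random has mean $L^1[0,T]$-distance at most $\lambda_*T/\sqrt m\le\eta_2$ from $F^N$. So some $m$-tuple achieves this distance.

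Fix the initial states and noises of a tuple. Its average infectivity is then determined by which atoms cause infections. The expected number of possibilities is at most $e^{\lambda_*Tm}$.

There are $N^m$ tuples. Hence we can choose a tuple, values of its initial states and noises, and a force $g$, such that the event $A_T\cap\{\|F^N-g\|_1\le\eta_2\}$ has conditional probability at least $e^{-Nv-o(N)}$. We work under this conditioning.

*Decoupling.* Give the other individuals copies driven by $g$. An individual first separates from its copy at an atom that lies between their two infection thresholds. The number of such atoms has compensator at most $N\int|F^N-g|$. By the exponential martingale inequality, the probability that $\|F^N-g\|_1\le\eta_2$ while more than $\eta_1N$ individuals separate is at most
$$\exp(-Nq\eta_1+N\eta_2e^q)=e^{-N(v+1)}.$$

So the averages $\tilde F,\tilde G$ over the copies satisfy
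$$\|\tilde F-g\|_1\le C_T\eta_1,\qquad\tilde G(n)\ge\delta-2\eta_1\ \ (n<T),\qquad\tilde G(T)\le\delta+2\eta_1\tag{11}$$
with probability at least $e^{-Nv-o(N)}$.

*Passing to one individual.* Following Csiszár [5], condition the independent initial states and noises of the copies on (11). Let $Q$ be the average of the resulting marginals, and let $\mu$ be the average of the original initial laws. Relative entropy is superadditive over a product reference measure and jointly convex. So this scheme has cost at most $v+o(1)$. By Jensen's inequality, $F_Q$ and $G_Q$ satisfy (11).

Finally, replace the force $g$ by $F_Q$. Under the reference law, this changes the history with probability at most $C_T\eta_1$. By (1), the corresponding $Q$-probability tends to $0$ with $\eta_1$. For small $\eta_1$, the new scheme has all the required properties. ∎

**Lemma 8 (transplanting).** *Given $H,\delta,\varepsilon>0$, there are an integer $T$ and $\eta>0$ with the following property. Suppose a scheme on $[0,T]$ has cost $h\le H$, defect at most $\eta$, $G_Q(n)\ge\delta/2$ for $n<T$, and $G_Q(T)\le3\delta/2$. Then $\inf_{\mathcal M}V_{2\delta}\le h+\varepsilon$.*

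*Proof.* We choose large integers $K$, $\ell$ and $L$, in this order. Constants $C$ depend only on $H$ and the model. Take $L_0,\kappa_0$ from Lemma 6 for $(H,\delta/2,\ell)$, and put
$$J=\lceil H/\kappa_0\rceil,\qquad T=J(L+2L_0),\qquad\eta=\min(\kappa_0,1/L).$$

*Step 1: a long quiet stretch.* Among the $J$ consecutive blocks of length $L+2L_0$, one has entropy increment at most $\kappa_0$. Apply Lemma 6(b) at time $2L_0$ after the start of this block. We obtain $f\in\mathcal M$ and $t_1$ such that $g$ is $\ell$-close to $f$ at $t_1$, and all times in $[t_1,t_1+L]$ are quiet.

By Lemma 6(a), $g\ge c$ at every quiet time. Since
$$\int_{L_0}^T\big(h(t)-h(t-L_0)\big)\,dt\le L_0H,$$
the non-quiet times in $[t_1,T]$ have measure at most $L_0H/\kappa_0$. This bound does not depend on $L$.

*Step 2: changing the state.* At time $t_1$, start a new individual from an independent state of law $\pi_f$. Drive it by $g$, using the same noise. Let $\hat Q$ be the law of its history on $[t_1,T]$. By data processing, $H(\hat Q|P^g_{\pi_f})\le h$. We claim that
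$$\Delta(s):=|F_{\hat Q}-g|(t_1+s)\le\frac C{\min(\max(s,\ell),L)}.\tag{12}$$

For $s\le\ell$, we may replace $Q$ by $Q^{(t_1-\ell)}$, with an error of $1/\ell$ by (9). By (10) and (F), the state of the old individual at $t_1$ is then within $C/\ell$ of $\pi_f$. It is also independent of the later noise. This gives (12) for $s\le\ell$.

For $s>\ell$, recall that $g\ge c$ on $[t_1,t_1+L]$. Under the reference law, Lemma 4 shows that the two individuals have merged by time $t_1+s$, except with probability $Ce^{-\min(s,L)/C}$. By (1), the exceptional $Q$-probability is at most $C/\min(s,L)$. This proves (12). It also gives $G_{\hat Q}(T)\le3\delta/2+C/L$.

*Step 3: restoring consistency.* Let $\rho=L^{-2/3}$, and put
$$\tilde P=P_{\pi_f}^{\max(g,c)},\qquad Q'=(1-\rho)\hat Q+\rho\tilde P,\qquad g'=F_{Q'} .$$
By (4) and (5), $F_{\tilde P}\ge c_3:=R_0s_0c$. Therefore
$$g'\ge(1-\rho)F_{\hat Q}+\rho c_3,\qquad|g'-g|\le\Delta+\lambda_*\rho .$$
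For large $L$, $Q'$ is a competitor for $V_{2\delta}(f)$. By convexity and (3), its entropy is at most
$$\Big(1+\frac1K\Big)h+\int g'\Phi_K(g/g')+\rho\,H(\tilde P|P^{g'}_{\pi_f}).\tag{13}$$
We bound the last term by (2), and split both integrals into quiet and non-quiet times.

At quiet times, $g\ge c$ and $g'\ge c/2$. Both integrands are then at most $C_K(g-g')^2$. By (12), these times contribute at most
$$C_K\big(1/\ell+T/L^2+\rho^2T\big).$$

Non-quiet times come after $t_1+L$, where $\Delta\le C/L\le\rho c_3$. There $g'\ge(1-\rho)g$, so $g'\Phi_K(g/g')\le C_K|g-g'|\le C_K\rho$. These times contribute at most $C_K(L_0H/\kappa_0)\,\rho\log(1/\rho)$.

Since $T=O(L)$, the bound (13) is at most $h+H/K+C_K/\ell+o(1)$ as $L\to\infty$. ∎

Apply Lemmas 7 and 8 with $v=\inf_{\mathcal M}V_{2\delta}-3\varepsilon$. For all $\delta,\varepsilon>0$, we obtain $T$ such that, for large $N$,
$$\sup_x\mathbb P_x(A_T)\le\exp\Big(-N\big(\inf_{\mathcal M}V_{2\delta}-3\varepsilon\big)\Big).\tag{14}$$

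**Lower bound in Theorem 1.** Let $\delta<c/\lambda_*$. By Lemma 5, the mean-field solution has $G\ge2\delta$ from some integer time $n_0$ onwards. Let $\sigma$ be the first integer $n\ge n_0$ with $G^N(n)<\delta$.

By (6), $\mathbb P(\sigma<n_0+T)\to0$. For $n\ge n_0+T$, the Markov property at time $n-T$ bounds $\mathbb P(\sigma=n)$ by (14).

On $\{T_N\le n\}$ there are no infections after time $n$. So (A) and Markov's inequality give
$$\mathbb P(T_N\le n)\le\mathbb P(\sigma\le n+N)+C_0e^{-c_0N}/\delta.\tag{15}$$
A union bound, with $\delta$ and $\varepsilon$ small, proves the lower bound on $T_N$. The lower bound on its mean follows. ∎

## 5. Extinction at cost $V_+$

**Lemma 9.** *Let $Q$ be a competitor for $V_\delta(f)$ on $[0,T]$, with entropy $h<\infty$, and let $\varepsilon>0$. There is $\kappa>0$ such that the following holds for large $N$. Suppose the initial states $(z_i)$ are coupled to an i.i.d. $\pi_f$-sample $(z_i')$, independently of the noises. Suppose that, with probability at least $1/2$, at most $\kappa N$ pairs differ. Then $\mathbb P(G^N(T)<\delta)\ge e^{-N(h+\varepsilon)}$.*

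*Proof.* Put $g=F_Q$ and $q=dQ/dP^g_{\pi_f}$. Given $(z_i,z_i')$, sample independent histories $\omega_i'$ from $Q(\cdot\mid z_i')$. These are i.i.d. with law $Q$. Give individual $i$ the history $\omega_i'$ if $z_i=z_i'$, and otherwise drive it by $g$. Call the resulting law $\mathbb Q$.

The log-likelihood ratio of the epidemic with respect to $\mathbb Q$ is
$$\sum_{\text{infections}}\log\frac{F^N(t-)}{g(t)}-N\int_0^T(1-G^N)(F^N-g)-\sum_{i:\,z_i=z_i'}\log q(\omega_i').$$

Apply the law of large numbers to the $\omega_i'$, in its uniform form for bounded càdlàg processes [13]. For small $\kappa$, the following all hold with $\mathbb Q$-probability at least $1/4$:

- $\sup|F^N-g|\le2\lambda_*\kappa$ and $G^N(T)<\delta$;
- there are at most $C_QN$ infections, with $C_Q$ independent of $\kappa$;
- the last sum is at most $N(h+\varepsilon/2)$.

For the third item, note that $\log q$ is $Q$-integrable, so deleting any $\kappa N$ terms changes the full sum by at most $\varepsilon N/4$, with high probability.

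Since $\inf g>0$, the log-likelihood ratio on this event is at least $-N(h+\varepsilon/2+C_Q'\kappa)$. Take $\kappa$ small. ∎

**Upper bound in Theorem 1.** Fix $\delta,\varepsilon>0$, and put $v=\sup_{\mathcal M}V_\delta$. For each $f\in\mathcal M$, choose a competitor of entropy at most $v+\varepsilon$, and let $\kappa_f$ be given by Lemma 9. Finitely many total variation balls, with centres $\pi_f$ and radii $\kappa_f/4$, cover $\{\pi_f:f\in\mathcal M\}$.

Let $x$ be any configuration. Its mean-field solution is a scheme of cost and defect zero. Take $L_0$ from Lemma 6, at level $\delta/2$ and with $\ell$ large. There are two cases.

If $G^x(n)<\delta/2$ for some $n\le L_0$, then $G^N(n)<\delta$ with probability tending to one, by (6).

Otherwise, use Lemma 6(b) and (F). At some time $t_1\le L_0$, the law of every copy is within $\kappa_f/2$ of the same centre $\pi_f$. By (6), Lemma 9 applies at time $t_1$.

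In both cases there is a deterministic time $t$, bounded uniformly in $x$, with
$$\mathbb P_x(G^N(t)<\delta)\ge e^{-N(v+2\varepsilon)}.$$

Given the states $z_i$ at time $t$, the probability of no further infection is at least $\exp(-\sum_iR(z_i))$. Only individuals with susceptibility zero contribute to this sum, and there are at most $NG^N(t)$ of them. By (A) and Jensen's inequality,
$$\mathbb P_x(\text{no infection after }t\mid\mathcal F_t)\ge e^{-C_*NG^N(t)}.\tag{16}$$

The probability that some $\tau(z_i)$ exceeds $N^2/2$ is superexponentially small. So, from every configuration, with probability at least $\frac12e^{-N(v+2\varepsilon+C_*\delta)}$ all susceptibilities are positive at time $N^2$. The disease is then extinct. Repeated trials give
$$\mathbb ET_N\le2N^2e^{N(v+2\varepsilon+C_*\delta)}.$$
Letting $\delta$ and $\varepsilon$ be small and applying Markov's inequality completes the proof of Theorem 1. ∎

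## 6. The exponential law

Assume $\mathcal A=\{F_*\}$, and let $\varepsilon=V/20$. Fix $\delta$ so small that $3\delta<c/\lambda_*$, $2C_*\delta<\varepsilon$ and $V_{4\delta}>V-\varepsilon$.

Call a configuration $x$ *established* if $G^x(n)\ge\delta$ for all integers $n\le L_1$, where $L_1$ is a sufficiently large integer. The following three statements hold uniformly in the configurations, as $N\to\infty$.

**(i)** *Start from an established configuration, or from the initial law of the theorem. With probability tending to one, $T_N>e^{NV/2}$ and $X_n$ is established for all $L_1\le n\le e^{NV/2}$.*

By Lemma 6(a), or by Lemma 5, $G^x\ge3\delta$ on a long interval ending at $L_1$. Use (6), and (14) at level $2\delta$. With probability tending to one, $G^N(n)\ge2\delta$ for $L_1\le n\le2e^{NV/2}$.

From a configuration that is not established, (6) shows that $G^N$ falls below $2\delta$ within $L_1$ steps with probability at least $1/2$. The strong Markov property and (15) now give (i).

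**(ii)** *From a configuration that is not established, all susceptibilities are positive at time $N^2$ with probability at least $e^{-\varepsilon N}$.*

This follows from (6) and (16).

**(iii)** *There is an integer $L$ such that the laws of $X_{L_1+L}$, started from any two established configurations, are at total variation distance at most $1-e^{-\varepsilon N}$.*

Under $\hat{\mathbb P}$, run the epidemic until time $L_1$, and then drive everybody by the constant force $F_*$ for time $L$. Fix $\ell$ and take $L_1$ large. By Lemma 6(a), (F) and (6), with high probability all but $CN/\ell$ of the states at time $L_1$ agree with an i.i.d. $\pi_{F_*}$-sample. Hence $\sup|F^N-F_*|\le C/\ell$ on $[L_1,L_1+L]$, with high probability.

For each individual, consider the event that its state at time $L_1$ has $\tau\le aL$ and its later noise belongs to the event $E_L$ of Lemma 4. Given $\mathcal F_{L_1}$, these events are independent. Each has probability at least $1-\zeta$, where $\zeta=Ce^{-L/C}$.

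Let $\tilde{\mathbb P}$ be obtained by conditioning on all these events, given $\mathcal F_{L_1}$. Then $\hat{\mathbb P}\ge(1-\zeta)^N\tilde{\mathbb P}$. By Lemma 4, the law of $X_{L_1+L}$ under $\tilde{\mathbb P}$ does not depend on the starting configuration.

One obtains $\tilde{\mathbb P}$ from $\hat{\mathbb P}$ by resampling the individuals whose event fails. With high probability there are at most $2\zeta N$ of them. So, with $\tilde{\mathbb P}$-probability at least $3/4$, the final interval contains at most $CLN$ infections and $|F^N-F_*|\le C(1/\ell+\zeta)$ throughout it.

On this event, Girsanov's formula gives $d\mathbb P_x/d\hat{\mathbb P}\ge e^{-CLN(1/\ell+\zeta)}$. The two laws in (iii) therefore have common mass at least
$$\tfrac12(1-\zeta)^Ne^{-CLN(1/\ell+\zeta)}.$$
Choose $L$, then $\ell$, then $L_1$ large. This proves (iii).

**Proof of Theorem 2.** Put $m_N=N^2\lceil e^{2\varepsilon N}\rceil$ and $u(s)=\mathbb P(T_N>s)$.

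By (i) and repeated use of (iii), the chain started from any established $y$ can be coupled with our chain by time $m_N$, with probability tending to one. Extinction before $m_N$ is unlikely for both. Hence
$$\sup_s|\mathbb P_y(T_N>s)-u(s)|\to0.$$

Now let $x$ be arbitrary and $n\ge m_N$. Inspect the chain at the times $n-jN^2$, for $1\le j\le\lceil e^{2\varepsilon N}\rceil$. By (i), it is unlikely that one of these configurations is established while $X_n$ is not. By (ii), it is unlikely that none is established while $T_N>n$. Therefore
$$\mathbb P_x(T_N>n+s)=\mathbb P_x(X_n\text{ is established})\,u(s)+o(1).$$
Comparing with $s=0$, we get, uniformly in $x$, $n\ge m_N$ and $s\ge0$,
$$\mathbb P_x(T_N>n+s)=\mathbb P_x(T_N>n)\,u(s)+o(1).\tag{17}$$

Let $\beta_N$ be the first integer with $u(\beta_N)\le1/e$. By (i), $\beta_N/m_N\to\infty$. Taking $s=1$ in (17) gives $u(\beta_N)\to1/e$. Then (17) gives $u(t\beta_N)\to e^{-t}$ for rational $t>0$, and so for all $t>0$ by monotonicity.

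Also by (17), $\sup_x\mathbb P_x(T_N>2\beta_N)\le1/2$ for large $N$. A configuration from which survival is unlikely has all its susceptibilities positive $N^2$ time units later, with high probability. So repeated trials give a geometric tail for $T_N/\beta_N$. Thus $\mathbb ET_N/\beta_N\to1$, and the limit law follows.

It remains to check the hypothesis for SIS, where $\lambda=\beta\mathbf 1_{[0,\xi)}$ and $\gamma=\mathbf 1_{[\xi,\infty)}$. An endemic solution satisfies $f=\beta G$, $G=k*b$ and $b=\beta G(1-G)$. Hence $G'(t)=b(t)-\mathbb Eb(t-\xi)$. Consider the bounded function
$$\mathcal L=\int_0^G\beta y(1-y)\,dy-\tfrac12\,k*b^2,$$
a functional of the type used by Levin and Londen for Volterra equations. It satisfies
$$\mathcal L'(t)=\tfrac12\mathbb E\big(b(t)-b(t-\xi)\big)^2\ge\tfrac12G'(t)^2 .$$
So $G'\in L^2(\mathbb R)$. Every limit of shifts of $f$ at $\pm\infty$ is therefore constant, and equals $F_*$. Thus $\mathcal L$ has the same limit at both ends, which forces $G'=0$. ∎

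## 7. Near the threshold

Put $r=R_0-1$, $w=\mathbb E\lambda^0$ and $\alpha=D/T_g$. Note that $w$ is a probability density and that $\int\bar\Lambda=R_0T_g$. All error terms in this section are uniform in time as $r\to0$.

**Lemma 10.** *Let $u_n$ be uniformly bounded functions on left half-lines, with $\|u_n-w*u_n\|_\infty\to0$. Then $\|\psi*u_n-u_n\int\psi\|_\infty\to0$ for every $\psi\in L^1(\mathbb R_+)$.*

*Proof.* Suppose not, and shift so that the conclusion fails at time $0$. The functions $w*u_n$ are equicontinuous. So a subsequence of $u_n$ converges locally uniformly on $(-\infty,0]$ to a bounded continuous solution of $u=w*u$. The renewal equation extends $u$ to $\mathbb R$ with the same bound. By the Choquet–Deny theorem, such a solution is constant, since $w$ is a probability density. This is a contradiction. ∎

### Global stability

Let $f\in\mathcal A$. We first show that $\|f\|_\infty\to0$. By (8) and (4),
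$$Y'\le\lambda_*r-f^2/\lambda_* .$$
Since $Y$ is bounded, the average of $f^2$ over any interval of length $r^{-1/2}$ is $O(r^{1/2})$. As $Y\le\bar\Lambda*f$, the averages of $Y$ over such intervals are $O(r^{1/4})$. As $Y'\le\lambda_*r$, it follows that $\|Y\|_\infty\to0$. The displayed inequality now gives $\sup_t\int_t^{t+1}f^2\to0$, and $f\le\bar\lambda*f$ gives $\|f\|_\infty\to0$.

Decomposing according to the last infection,
$$G(t)=\int_0^\infty K_f(t,s)\,b(t-s)\,ds,\qquad K_f(t,s)=\mathbb E\Big[(1-\gamma(s))\,e^{-\int_0^s\gamma(v)f(t-s+v)\,dv}\Big].\tag{18}$$
Write $G_*,b_*,Y_*$ for the equilibrium values, so that $R_0(1-G_*)=1$.

Suppose that $d=\|f-F_*\|_\infty>0$ along a sequence $r\to0$. We have
$$|K_f-k(s)|\le s\,k(s)\|f\|_\infty,\qquad|K_f-K_{F_*}|\le s\,k(s)\,d .$$
Since $b_*\to0$, (18) gives
$$G-G_*=k*(b-b_*)+o(d+\|b-b_*\|_\infty).$$
Also $b-b_*=(1-G_*)(f-F_*)-f\,(G-G_*)$. Together, these give $b-b_*=f-F_*+o(d)$.

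Hence $u=(f-F_*)/d$ satisfies $u=w*u+o(1)$. By Lemma 10,
$$(G-G_*)/d=Du+o(1),\qquad y:=(Y-Y_*)/d=T_gu+o(1).$$
Equation (8) becomes
$$y'=-R_0f\,(\alpha y+o(1)).$$
Since $y$ is bounded on $\mathbb R$ and $\inf f>0$, variation of constants from $-\infty$ gives $\|y\|_\infty=o(1)$. But $\|y\|_\infty\to T_g$, a contradiction.

Thus $\mathcal A=\{F_*\}$ for small $r$. By Lemmas 5 and 6(a), every mean-field solution with a nondegenerate admissible initial law converges to $F_*$. Finally, (18) gives
$$F_*\sim r/D,\qquad Y_*=T_gF_*\sim r/\alpha .$$

### Reduction to one variable

Let $Q$ be a law on histories with initial marginal $\pi_{F_*}$ and finite entropy $h=H(Q|P^{F_Q}_{\pi_{F_*}})$. Extend it to negative times by the equilibrium. Write $F,G,Y$ for its means, and put $b=(1-G)F$.

Let $B(t,z)\,dt\,\nu(dz)$ be the mean measure of its infections. For a kernel $\psi_z$, put
$$I_\psi(t)=\int_0^\infty\!\!\int\psi_z(s)\,B(t-s,z)\,\nu(dz)\,ds .$$
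With $\Lambda_z(s)=\int_s^\infty\lambda$, we have
$$F=I_\lambda,\qquad Y=I_\Lambda,\qquad G\le I_{1-\gamma},\qquad Y'=\int RB\,d\nu-F .$$
In particular, $F$ is continuous. The entropy inequality, applied to the exponential martingale of a deterministic function $\varphi(t,z)$, gives
$$h\ge\int_0^T\!\!\int\big[\varphi B-(e^\varphi-1)\,b\big]\,d\nu\,dt.\tag{19}$$
The unbounded choices of $\varphi$ below are justified by truncation, since $R\le\lambda_*\tau$ has an exponential moment.

**Lemma 11.** *Fix $M$ and $C$. Suppose $F\le Mr$ up to time $T'$, and that one of the following holds:*

*(a) $h\le Cr^2$;*

*(b) $B=be^{-pR}$, with $0\le p(t)\le Cr$.*

*Then, up to time $T'$,*
$$F=Y/T_g+o(r),\qquad G\le\alpha Y+o(r).$$
*In case (b), $G=\alpha Y+o(r)$.*

*Proof.* For $\psi=\lambda$, $\Lambda$ or $1-\gamma$, we claim that $I_\psi=(\mathbb E\psi)*b+O(r^{3/2})$. In case (b), this follows from $|B-b|\le CMr^2R$. In case (a), use (19) with $\varphi(s,z)=\pm\sqrt r\,\psi_z(t-s)\mathbf 1_{s\le t}$. Both $h$ and the second-order term are $O(r^2)$, and the claim follows on dividing by $\sqrt r$.

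It follows that $G=O(r)$ and $b=F+O(r^2)$. Hence $F=w*F+o(r)$. Lemma 10, applied to $F/r$, gives $Y=T_gF+o(r)$ and $I_{1-\gamma}=DF+o(r)$.

In our use of case (b), infections occur at rate $\gamma Fe^{-pR}\nu(dz)$, and we take this as part of hypothesis (b). Reinfection within time $s$ then has probability at most $Mrs$, so $G=I_{1-\gamma}+O(r^2)$. ∎

### Upper bound on $V$

Fix $\kappa>0$, and put
$$p(y)=\frac2{m_2}\big((1+\kappa)r-\alpha y\big)_+ .$$
From time $0$, let infections with profile $z$ occur at rate $\gamma\,F(t)\,e^{-p(Y(t))R(z)}\,\nu(dz)$. Here $\gamma$ is the current susceptibility, and $F,Y$ are the means of the resulting law. This is a Lipschitz Volterra equation for $(F,Y)$, so Picard iteration solves it. The function $F$ is continuous and positive.

As long as $F\le2r/D$, Lemma 11 gives
$$Y'=F\big((1-G)\,\mathbb E[Re^{-pR}]-1\big)=F\big(r-\alpha Y-m_2p+o(r)\big)\le-\tfrac12F\,(m_2p+\kappa r).$$
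So $Y$ decreases, and $F\le Y_*/T_g+o(r)=r/D+o(r)$. Hence $F$ never reaches $2r/D$, and the display holds at all times.

In particular $\int_0^\infty F<\infty$, so $G(t)\to0$. We thus obtain a competitor for every $\delta$. Since $1-(1+x)e^{-x}\le x^2/2$, its entropy is at most
$$\frac{R_0^2m_2}2\int Fp^2\,dt\le-R_0^2\int p(Y)\,Y'\,dt\le R_0^2\int_0^\infty p(y)\,dy=\frac{R_0^2(1+\kappa)^2r^2}{\alpha m_2}.$$

### Lower bound on $V$

Take a competitor for $V_{r^2}(F_*)$. We may assume that $h\le Cr^2$, with $C=2/(\alpha m_2)$. Use (19) with $\varphi=p(t)R$, where $p=O(r)$. This gives
$$h\ge\int\Big[pY'-pF\,(r-R_0G)-\tfrac12m'Fp^2\Big]dt,\qquad m'=m_2+o(1).\tag{20}$$

We first show that $F<Mr$ for a fixed large $M$. Otherwise, stop at the first time when $F=Mr$. Lemma 11 applies up to that time. Take $p=r\mathbf 1\{Y>M_0r\}$, where $M_0>1/\alpha$ is a large constant independent of $M$.

Since $G\ge F/\lambda_*=Y/(\lambda_*T_g)+o(r)$, the last two terms in (20) have nonnegative sum. Therefore
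$$h\ge r^2\,(MT_g-M_0-o(1)).$$
This is impossible for large $M$.

So Lemma 11 holds on all of $[0,T]$. Since $F(T)\le\lambda_*r^2$, we have $Y(T)=o(r)$. Now fix $\kappa\in(0,1)$ and take
$$p=-\frac2{m'}\big((1-\kappa)r-\alpha Y\big)_+ .$$
By Lemma 11, $r-R_0G\ge(1-\kappa)r-\alpha Y$ for small $r$. So the last two terms in (20) again have nonnegative sum, and
$$h\ge\frac2{m'}\int_{Y(T)}^{Y_*}\big((1-\kappa)r-\alpha y\big)_+\,dy=\big((1-\kappa)^2+o(1)\big)\frac{r^2}{\alpha m_2}.$$

Finally, $V\ge V_{r^2}(F_*)$. Letting $\kappa\to0$ in both bounds gives $V\sim r^2/(\alpha m_2)$. This completes the proof of Theorem 3. ∎

As a check, consider SIS with an infectious period $\xi$ of mean one. Then $D=1$, $T_g=\mathbb E\xi^2/2$ and $m_2=\mathbb E\xi^2$. Theorem 3 gives $V\sim(R_0-1)^2/2$, whatever the law of $\xi$. This agrees with the exact exponent $\log R_0-1+1/R_0$ of [2].

## References

1. H. Andersson and B. Djehiche, A threshold limit theorem for the stochastic logistic epidemic, *J. Appl. Probab.* 35 (1998), 662–670.
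2. F. Ball, T. Britton and P. Neal, On expected durations of birth-death processes, with applications to branching processes and SIS epidemics, *J. Appl. Probab.* 53 (2016); arXiv:1408.0641.
3. F. Ball and D. Clancy, Asymptotic persistence time formulae for multitype birth-death processes, *J. Appl. Probab.* 60 (2023).
4. T. Britton and E. Pardoux, Stochastic epidemics in a homogeneous community, arXiv:1808.05350.
5. I. Csiszár, Sanov property, generalized I-projection and a conditional limit theorem, *Ann. Probab.* 12 (1984), 768–793.
6. R. Forien, G. Pang, E. Pardoux and A. B. Zotsa-Ngoufack, Stochastic epidemic models with varying infectivity and waning immunity, arXiv:2210.04667.
7. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
8. H. Guérin and A. B. Zotsa-Ngoufack, A stochastic epidemic model with memory of the last infection and waning immunity, arXiv:2505.00601.
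9. H. W. Hethcote, H. W. Stech and P. van den Driessche, Nonlinear oscillations in epidemic models, *SIAM J. Appl. Math.* 40 (1981), 1–9.
10. A. Kamenev and B. Meerson, Extinction of an infectious disease: a large fluctuation in a non-equilibrium system, arXiv:0801.4900.
11. P. Kratz and E. Pardoux, Large deviations for infectious diseases models, *Séminaire de Probabilités XLIX*; arXiv:1602.02803.
12. G. Pisier, Remarques sur un résultat non publié de B. Maurey, *Séminaire d'Analyse Fonctionnelle* 1980–81, École Polytechnique.
13. R. Ranga Rao, The law of large numbers for $D[0,1]$-valued random variables, *Theory Probab. Appl.* 8 (1963).
14. A. B. Zotsa-Ngoufack, Functional central limit theorems for epidemic models with varying infectivity and waning immunity, arXiv:2311.02260.
15. *Large deviations in non-Markovian stochastic epidemics*, arXiv:2509.09480.
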